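\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Nearly optimal convergence rates for Faber--Krahn shape optimizers in periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets of prescribed volume that minimize the first Dirichlet eigenvalue of $-\dv(A(\cdot/\e)\nabla)$, where $A$ is periodic. They are known to converge in measure to an ellipsoid at the rate $\e^{1/2}$, up to logarithms. We prove the rate $\e|\log\e|^5$ in every dimension $d\ge2$, for the sets and for their eigenfunctions, and we show that the power of $\e$ is optimal. The proof treats the boundary layer as a first-order forcing term in a linearized eigenvalue problem.
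\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

The subject of this paper is the Faber--Krahn problem in a periodic medium. Let
\[
\cL_\e=-\dv(A(x/\e)\nabla)
\]
act on scalar functions in $\R^d$, $d\ge2$. The real matrix $A$ is subject to the following assumptions:
\begin{itemize}
\item Ellipticity: $\Lambda^{-1}|\xi|^2\le A(y)\xi\cdot\xi\le\Lambda|\xi|^2$ for some $\Lambda\ge1$.
\item Periodicity: $A$ is $\Z^d$-periodic.
\item Regularity: $A$ is H\"older continuous.
\item Symmetry: $A^*=A$.
\end{itemize}
Let $\lambda_\e(\Omega)$ be the first Dirichlet eigenvalue of $\cL_\e$ in an open set $\Omega$ of finite measure. Given $m>0$ or $\beta>0$, we consider the constrained problem
\begin{equation}\label{con}
\min\{\lambda_\e(\Omega):|\Omega|=m\}
\end{equation}
and the penalized problem
\begin{equation}\label{pen}
\min\{\lambda_\e(\Omega)+\beta|\Omega|\}.
\end{equation}
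Both have solutions (see Section 2). For the homogenized operator $\cL_0=-\dv(\widehat A\nabla)$, the solutions are the translates of an ellipsoid $\{\widehat A^{-1}x\cdot x<r^2\}$. We call these the homogenized optimizers and ask how fast the optimizers for $\cL_\e$ approach them.

The quantitative theory of this problem is due to Feldman \cite{F24}. Using large-scale regularity of the free boundary, he proved that the optimal eigenvalue converges at the rate $\e$, up to logarithmic factors. The sharp quantitative Faber--Krahn inequality \cite{BDV} then yields a homogenized optimizer $E$ with
\begin{equation}\label{old}
|\Omega_\e\triangle E|\le C\e^{1/2}|\log\e|^{C}.
\end{equation}
An argument of this kind necessarily loses a square root, because the eigenvalue is quadratic in the displacement of the boundary. To our knowledge, \eqref{old} is the best available estimate, and it has been open whether the exponent $1/2$ is the true one.

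The theory of boundary layers suggests that it is not. On a \emph{fixed} smooth, strictly convex domain one has
\begin{equation}\label{exp}
\lambda_\e(\Omega)=\lambda_0(\Omega)+\e\,\theta(\Omega)+o(\e),
\end{equation}
where $\theta(\Omega)$ is produced by the boundary layer. This was shown for smooth $A$ by Prange \cite{P13} and Zhuge \cite{Z18}, following \cite{MV97,GM12}. Zhuge also identified the first-order correction of the eigenfunction. Apart from the oscillating corrector, it solves a linear problem for $\cL_0-\lambda_0$, modulo the kernel, with data supplied by the boundary layer. If \eqref{exp} were uniform in $\Omega$, with a remainder that behaves well under deformations and with $\theta$ Lipschitz in $\Omega$, then the optimizer would move by only $O(\e)$. No such information is available, and the optimizers themselves oscillate at the scale $\e$. Nevertheless, this rate holds up to logarithms.

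\begin{theorem}\label{thm1}
Let $A$ satisfy the above assumptions and let $0<\e<1/2$. Let $\Omega_\e$ be any solution of \eqref{con}. Then there is a homogenized optimizer $E$ such that
\begin{equation}\label{main}
|\Omega_\e\triangle E|+\norm{\phi_\e-\phi_0}_{L^1(\R^d)}\le C\e|\log\e|^5 .
\end{equation}
Here $\phi_\e$ and $\phi_0$ are the nonnegative $L^2$-normalized first eigenfunctions of $\cL_\e$ in $\Omega_\e$ and of $\cL_0$ in $E$, extended by zero. The constant $C$ depends only on $d$, $A$ and $m$.
\end{theorem}

For the penalized problem we lose fewer logarithms.

\begin{theorem}\label{thm2}
If $\Omega_\e$ solves \eqref{pen}, then \eqref{main} holds with right-hand side $C\e|\log\e|^2$, where $C$ depends only on $d$, $A$ and $\beta$.
\end{theorem}

The power of $\e$ in these theorems cannot be raised.

\begin{proposition}\label{sharp}
For each $d\ge2$ there is a smooth $A$ such that, for small $\e$, all solutions of \eqref{con} and \eqref{pen} satisfy $|\Omega_\e\triangle E|\ge c\e$ for every homogenized optimizer $E$.
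\end{proposition}

\begin{remark}
We do not claim that the powers of the logarithm are sharp. Our estimates concern the measure of the symmetric difference, as does \eqref{old}; the Hausdorff distance is not addressed.
\end{remark}

We now describe the plan and the main ideas. Section 2 contains the basic regularity of optimizers, proved by known methods \cite{AC,BHP}. In Section 3 we find a substitute for the Lipschitz continuity of $\theta$. We never compute the boundary layer. Instead, we translate a part of the optimizer by one period, which preserves its boundary layer except near the cut. Averaging over the position of the cut shows that the averaged eigenfunction is stationary for the homogenized problem, with an error $O(\e|\log\e|)$. Comparison with lattice translates is a classical device for plane-like minimizers \cite{M86,CL01}.

Section 4 resembles the eigenfunction expansion in \cite{Z18}. We linearize at the ball and invert $\cL_0-\lambda_0$ modulo its kernel, now with a Robin condition. The quadratic terms are controlled by the energy, so they too are nearly of order $\e$. The linearization is the one behind the second variation in \cite{BDV}, and the result is a weak form of stability for Serrin's problem (compare \cite{F18}). To handle the rough boundary we use a weak version of the partial hodograph transform \cite{KN}. Section 5 proves the two theorems; as in \cite{F24}, the constrained problem is reached through the penalized one. Section 6 proves Proposition \ref{sharp}.

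\section{Notations and Preliminaries}

We may assume that $\e$ is small, and we write $\ell=|\log\e|$ and $A^\e=A(\cdot/\e)$. Integrals without a domain are over $\R^d$, and $\norm{\cdot}$ is the $L^2$ norm. After a linear change of variables and multiplication of $A$ by a constant, we may assume that $\widehat A=I$ and that the homogenized optimizers are the translates of the unit ball $B=B_1(0)$. The matrix $A$ is then periodic with respect to a lattice $\Gamma$ with basis $k_1,\dots,k_d$. Put $Y=\{\sum t_jk_j:|t_j|\le1/2\}$. For $p\in\R^d$ let $\chi_p$ be the periodic corrector, so that $\dv A(p+\nabla\chi_p)=0$ and
\begin{equation}\label{cell}
\frac1{|Y|}\int_YA(p+\nabla\chi_p)=p,\qquad
\frac1{|Y|}\int_YA(p+\nabla\chi_p)\cdot(p+\nabla\chi_p)=|p|^2 .
\end{equation}

From now on $\lambda_0$ is the first eigenvalue of $-\Delta$ in $B$. Let $\varphi\ge0$ be the eigenfunction with $|\nabla\varphi|=1$ on $\partial B$, extended by zero, and let $M=\norm{\varphi}^2$. Rellich's identity gives $M\lambda_0=\frac d2|B|$. Hence \eqref{con} has $m=|B|$, and \eqref{pen} is equivalent to minimizing $M\lambda_\e(\Omega)+|\Omega|$. The homogenized minimum of the latter is
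\[
J_0=M\lambda_0+|B|=(1+d/2)|B| .
\]

Besides classical elliptic theory, we use three published results. The first is the Lipschitz estimate of Avellaneda and Lin \cite{AL}: if $\cL_\e v=F$ in $B_{2r}$, then
\begin{equation}\label{AL}
\norm{\nabla v}_{L^\infty(B_r)}\le Cr^{-1}\norm{v}_{L^\infty(B_{2r})}+Cr\norm{F}_{L^\infty(B_{2r})}.
\end{equation}
The second is the bound $|\lambda_\e(B)-\lambda_0|\le C\e$; see \cite[Theorem 1.1]{KLS}. The third is the inequality of \cite{BDV}: for an open set $V$ of finite measure, with first Laplace eigenvalue $\lambda_0(V)$,
\begin{equation}\label{FK}
|V|^{2/d}\lambda_0(V)-|B|^{2/d}\lambda_0\ge c\inf\big\{|V\triangle B'|^2/|V|^2: B'\text{ a ball},\ |B'|=|V|\big\}.
\end{equation}

Let $\cE(v)=\int A^\e\nabla v\cdot\nabla v$ and
\[
\lambda^*(m)=\inf\big\{\cE(v)/\norm{v}^2:\ 0\ne v\in H^1(\R^d),\ |\{v\neq0\}|\le m\big\}.
\]
By ellipticity, $\lambda^*(m)$ is comparable to $m^{-2/d}$. Below, $m$ stays in a fixed compact subset of $(0,\infty)$.

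\begin{lemma}\label{exist}
The infimum is attained, and $0\le\lambda^*(m)-\lambda^*(m')\le C(m'-m)$ for all $m'\ge m$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $u_n\ge0$ with $\norm{u_n}=1$. By H\"older's inequality it does not tend to zero in $L^q$ for $q>2$. By Lions' lemma \cite{L84}, after translations by $\e\Gamma$ a subsequence converges weakly and a.e.\ to some $u\ne0$, and $|\{u>0\}|\le m$. The functions $(u_n-u)_+$ satisfy the volume constraint, and $(u_n-u)_-\to0$ in $L^2$ by dominated convergence. Therefore
\[
\cE(u_n)=\cE(u)+\cE(u_n-u)+o(1)\ge\cE(u)+\lambda^*(m)(1-\norm{u}^2)+o(1),
\]
and $u$ is a minimizer.

For the second claim we may assume that $m'-m$ is small. Let $u\ge0$ be a minimizer for $m'$ with $\norm u=1$, and let $t\ge0$ be the least level with $|\{u>t\}|\le m$. Then $|\{0<u<t\}|\le m'-m$. Testing the Euler--Lagrange equation with $\min(u,t)$ gives $\cE(\min(u,t))\le Ct$. By the coarea formula and the isoperimetric inequality,
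\[
ct\le\int_{\{0<u<t\}}|\nabla u|\le C(m'-m)^{1/2}t^{1/2}.
\]
So $t\le C(m'-m)$. The function $(u-t)_+$ is admissible for $m$, has energy at most $\lambda^*(m')$, and has squared norm at least $1-Ct$.
\end{proof}

We call a minimizer $u\ge0$ for $\lambda^*(m)$ with $\norm u^2=M$ an \emph{optimal function}. For such $u$ we write $U=\{u>0\}$, $\lambda=\lambda^*(m)$,
\[
Q(v,w)=\int A^\e\nabla v\cdot\nabla w-\lambda vw,\qquad Q(v)=Q(v,v).
\]
Thus $Q(u,w)=0$ whenever $w\in H^1(\R^d)$ vanishes a.e.\ outside $U$.

\begin{lemma}\label{lip}
An optimal function satisfies $\norm u_{L^\infty}+\norm{\nabla u}_{L^\infty}\le C$ and $|U|=m$. There is a measure $\mu\ge0$, carried by $U^c$ and of mass at most $C$, such that $Q(u,w)=-\int w\,d\mu$ for all bounded Lipschitz $w$.
\end{lemma}

\begin{proof}
For $0\le w\in C_c^\infty$ and $t>0$ we have $Q((u-tw)_+)\ge0$. Letting $t\to0$ gives $Q(u,w)\le0$. Hence $\mu=\lambda u-\cL_\e u$ is a nonnegative measure, and $u\le C$ by the local maximum estimate.

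By Lemma \ref{exist}, $Q(v)\ge-C\norm v^2(|\{v\ne0\}|-m)_+$ for all $v\in H^1$. Take $v=u+r\zeta$, where $r\le1$ and $\zeta$ is a standard cutoff between concentric balls $B_r$ and $B_{2r}$. This gives $\mu(B_r)\le Cr^{d-1}$. In $B_{2r}(x_0)$ write
\[
u=H+\int\mathcal G(\cdot,y)\big(\lambda u(y)\,dy-d\mu(y)\big),
\]
where $H\ge0$, $\cL_\e H=0$, and $\mathcal G$ is the Green function of that ball. The classical bounds for Green functions imply $0\le\mathcal G(x,y)\le Cr^{1/2}|x-y|^{3/2-d}$ for all $d\ge2$. So the integral is continuous and bounded by $Cr$. In particular $u$ is continuous, $U$ is open, and $\mu(U)=0$.

If $u(x_0)=0$, then $H(x_0)\le Cr$, and Harnack's inequality gives $u\le Cr$ in $B_r(x_0)$. Thus $u\le C\dist(\cdot,U^c)$, and \eqref{AL} yields $|\nabla u|\le C$. Since $u,\nabla u\in L^1$, a cutoff argument shows that $\mu(\R^d)=\lambda\int u$ and extends the formula to bounded Lipschitz $w$. Finally, if $|U|<m$, then $Q(u,w)=0$ for all $w$ with small support. Harnack's inequality would then make $u$ positive everywhere, which is impossible.
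\end{proof}

It follows that \eqref{con} and \eqref{pen} have solutions, and that every solution agrees a.e.\ with the set $U$ of an optimal function. Put
\[
J(v)=M\cE(v)/\norm v^2+|\{v\ne0\}|.
\]
Then $\min J\le M\lambda_\e(B)+|B|\le J_0+C\e$. For $0\le D\le\e^{-1/2}$, we say that an optimal function is \emph{$D$-optimal} if $J(u)\le\min J+D\e^2$. This forces $c\le|U|\le C$. The solutions of \eqref{pen} correspond to $D=0$. Note that
\begin{equation}\label{Jdiff}
J(v)-J(u)=\frac M{\norm v^2}Q(v)+|\{v\ne0\}|-|U| .
\end{equation}

\begin{lemma}\label{layer}
If $u$ is $D$-optimal, then
\begin{equation}\label{layer1}
|\{0<u\le t\}|\le C(t+\e)\quad(t>0),\qquad\int_U\frac{dx}{\e+u}\le C\ell .
\end{equation}
If $D=0$, then $|\{0<u\le t\}\cap B_r|\le Ctr^{d-1}$ for all $t>0$ and all balls of radius $r\le1$.
\end{lemma}

\begin{proof}
For small $t$, use $v=(u-t)_+$ in \eqref{Jdiff}; here $Q(v)\le Ct$. The integral bound follows by dyadic summation. For the last claim we may assume $t\le cr$. Use $v=(u-t\zeta)_+$, with the cutoff $\zeta$ from the previous proof. Then $Q(v)\le Ctr^{d-1}$, because $|\nabla u|\le C$.
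\end{proof}

\section{Variation of the Boundary Layer}

In this section $u$ is $D$-optimal. For $k\in\Gamma$ let $u_k=u(\cdot+\e k)$, and let $U_k$ and $\mu_k$ be the corresponding translates of $U$ and $\mu$. By periodicity, $u_k$ is also $D$-optimal. A bar denotes the average over a cell: $\bar q(x)=|Y|^{-1}\int_Yq(x+\e y)\,dy$. For a large constant $C_0$, set
\[
f=(\bar u-C_0\e)_+,\qquad V=\{f>0\}.
\]
Then $f$ is uniformly Lipschitz and $|u-f|\le C\e$. Also $u\ge C_0\e/2$ on $V$ and $u\le C\e$ outside $V$. In particular $V\subset U$ and $|U\setminus V|\le C\e$. Define
\[
e=A^\e\nabla u\cdot\nabla u-\lambda u^2+1_U,\qquad e_0=|\nabla f|^2-\lambda f^2+1_V .
\]

\begin{lemma}\label{twoscale}
Let $k\in\{k_1,\dots,k_d\}$ and $0\le t\le1$. Each of the functions
\begin{gather*}
\bar u-f,\qquad\overline{A^\e\nabla u}-\nabla f,\qquad\overline{A^\e\nabla u\cdot\nabla u}-|\nabla f|^2,\qquad\bar e(\cdot+t\e k)-e_0,\\
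\overline{\e^{-1}(u_k-u)A^\e\nabla(u+u_k)}-2(k\cdot\nabla f)\nabla f
\end{gather*}
has $L^1(\R^d)$ norm at most $C\e\ell$.
\end{lemma}

\begin{proof}
Fix $x\in V$ and put $p=\nabla\bar u(x)=\nabla f(x)$. Let $\rho=cu(x)$, with $c$ so small that $B_{4\rho}(x)\subset U$. By the choice of $C_0$, the ratio $\rho/\e$ exceeds any fixed constant needed below. The function $z_j=(u_{k_j}-u)/\e$ is bounded and solves $\cL_\e z_j=\lambda z_j$ in $B_{2\rho}(x)$. By \eqref{AL}, $|\nabla z_j|\le C/\rho$ in $B_\rho(x)$. Moreover, $p\cdot k_j$ is the average of $z_j$ over a face of $x+\e Y$. Hence $z_j=p\cdot k_j+O(\e/\rho)$ within distance $C\e$ of $x$.

Put $g(y)=\e^{-1}u(x+\e y)-p\cdot y-\chi_p(x/\e+y)$. On a ball of fixed radius,
\[
\dv\big(A(x/\e+y)\nabla g\big)=O(\e),\qquad\norm{g(\cdot+k_j)-g}_{W^{1,\infty}}\le C\e/\rho .
\]
Choose $\zeta\in C_c^\infty$ with $\sum_{k\in\Gamma}\zeta(\cdot+k)=1$, and let $g^\#=\sum_k(\zeta g)(\cdot+k)$. This function is periodic, and $g-g^\#=O(\e/\rho)$ in $W^{1,\infty}$ on a fixed ball. Test the equation with $\zeta(g^\#-a)$, where $a$ is the mean of $g^\#$. By periodicity and Poincar\'e's inequality, $\norm{\nabla g^\#}_{L^2(Y)}\le C\e/\rho$. Thus $\nabla u$ differs from $p+(\nabla\chi_p)(\cdot/\e)$ by $O(\e/\rho)$ in mean square over $B_{C\e}(x)$. In view of \eqref{cell}, each listed function is $O(\e/u(x))$ at $x$. By \eqref{layer1}, its integral over $V$ is $O(\e\ell)$.

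Outside $V$, the terms involving $f$ vanish a.e. The others are averages of bounded functions that vanish outside $U\cup U_k$, and only points with $u\le C\e$ enter these averages. By \eqref{layer1}, they contribute $O(\e)$.
\end{proof}

Next we replace $u$ by $u_k$ in a part of space. Let $k\in\Gamma\setminus\{0\}$, with $s=\e|k|$ small. Then $|u_k-u|\le Cs$ and $|U\triangle U_k|\le Cs$. The signed measure
\[
\varpi_k=u\,\mu_k-u_k\,\mu+(1_{U_k}-1_U)\,dx
\]
is carried by $\{u\le Cs\}$ and has total variation at most $Cs$. Its total mass is zero, since $\int u\,d\mu_k=-Q(u_k,u)=\int u_k\,d\mu$. For a Lipschitz function $\psi$ with $0\le\psi\le1$, define the cost
\[
\cC(\psi)=s^2\int_{U\cup U_k}|\nabla\psi|^2+|(U\triangle U_k)\cap\{0<\psi<1\}| .
\]

\begin{lemma}\label{cut}
Let $v=(1-\psi)u+\psi u_k$. Then
\[
\Big|\int\psi\,d\varpi_k\Big|+|J(v)-J(u)|\le C\big(\cC(\psi)+s^2+D\e^2\big).
\]
\end{lemma}

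\begin{proof}
Let $z=u_k-u$. Then $z=u_k$ on the support of $\mu$, and $z=-u$ on the support of $\mu_k$. Since $Q(u)=0$,
\begin{align*}
Q(v)&=2Q(u,\psi z)+Q(z,\psi^2z)+\int z^2A^\e\nabla\psi\cdot\nabla\psi\\
&=\int\psi^2u\,d\mu_k+\int(\psi^2-2\psi)u_k\,d\mu+\int z^2A^\e\nabla\psi\cdot\nabla\psi\\
&\le\int\psi\,(u\,d\mu_k-u_k\,d\mu)+C\cC(\psi).
\end{align*}
The last integral is $O(s)$, and $M/\norm v^2=1+O(s)$. Also, $1_{\{v>0\}}=(1-\psi)1_U+\psi1_{U_k}$ outside $(U\triangle U_k)\cap\{0<\psi<1\}$. So \eqref{Jdiff} gives
\[
-D\e^2\le J(v)-J(u)\le\int\psi\,d\varpi_k+C\big(\cC(\psi)+s^2\big).
\]
Apply this also to $1-\psi$, which has the same cost, and recall that $\varpi_k(\R^d)=0$.
\end{proof}

We can now show that $f$ almost solves the homogenized free boundary problem. Its stress tensor is
\begin{equation}\label{stress}
S=2\nabla f\otimes\nabla f-(|\nabla f|^2-\lambda f^2+1_V)I .
\end{equation}

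\begin{proposition}\label{stat}
With $\delta=C\e(D+\ell)$, we have
\begin{gather}
\big|\norm f^2-M\big|+\big|\norm{\nabla f}^2-M\lambda\big|\le\delta,\qquad M\lambda+|V|\le J_0+\delta,\label{H1}\\
\Big|\int\nabla f\cdot\nabla\psi-\lambda f\psi\Big|\le\delta\norm\psi_{W^{1,\infty}},\label{H2}\\
\Big|\int S:\nabla\xi\Big|\le\delta\norm\xi_{W^{1,\infty}}.\label{H3}
\end{gather}
Here $\psi$ is any Lipschitz function with compact support in $V$, and $\xi$ is any compactly supported Lipschitz vector field on $\R^d$.
\end{proposition}

\begin{proof}
Lemma \ref{twoscale} and $\min J\le J_0+C\e$ give \eqref{H1}. If $\psi$ is supported in $V$, then $\bar\psi$ is supported in $U$, so $Q(u,\bar\psi)=0$. Moving the average from $\psi$ to the other factors and using Lemma \ref{twoscale} gives \eqref{H2}.

For \eqref{H3}, let $k\in\{k_1,\dots,k_d\}$, and suppose first that $0\le\psi\le1$ and $|\nabla\psi|\le1$. For $0<t<1$ put
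\[
\psi_t=\min\Big\{1,\frac{(\psi-t)_+}{\e+u}\Big\}.
\]
For each $x$, the set of $t$ with $0<\psi_t(x)<1$ has measure at most $\e+u(x)$. At such points $|\nabla\psi_t|\le C/(\e+u)$. By \eqref{layer1},
\[
\int_0^1\cC(\psi_t)\,dt\le C\e^2\int_{U\cup U_k}\frac{dx}{\e+u}+C\e|U\triangle U_k|\le C\e^2\ell .
\]
Moreover, $|\int_0^1\psi_t\,dt-\psi|\le\e+u\le C\e$ on the support of $\varpi_k$. Lemma \ref{cut} and linearity now show that every bounded Lipschitz $\psi$ satisfies
\begin{equation}\label{force}
\Big|\int\psi\,d\varpi_k\Big|\le C\e^2(D+\ell)\norm\psi_{W^{1,\infty}} .
\end{equation}

On the other hand, computing $Q(u+u_k,\psi(u_k-u))$ from the definition and from Lemma \ref{lip} gives
\[
\int\psi\,d\varpi_k=\int\big(\psi(\cdot-\e k)-\psi\big)e+\int(u_k-u)A^\e\nabla(u+u_k)\cdot\nabla\psi .
\]
Use this identity with $\bar\psi$ in place of $\psi$. The first term becomes
\[
-\e\int_0^1\!\!\int(k\cdot\nabla\psi)(x)\,\bar e(x+t\e k)\,dx\,dt .
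\]
So Lemma \ref{twoscale} yields
\[
\e^{-1}\int\bar\psi\,d\varpi_k=\int Sk\cdot\nabla\psi+O(\e\ell\norm{\nabla\psi}_{L^\infty}).
\]
Together with \eqref{force}, this proves \eqref{H3} for $\xi=\psi k_j$, and hence for all $\xi$.
\end{proof}

\section{Linearization at the Ball}

The result of this section involves no homogenization.

\begin{proposition}\label{stab}
Let $f\ge0$ have Lipschitz constant at most $C_*$, let $V=\{f>0\}$ and $\lambda\ge0$, and define $S$ by \eqref{stress}. Suppose that \eqref{H1}--\eqref{H3} hold with $0<\delta\le\delta_0$. Then, after a translation, $B_{1/2}\subset V$ and
\begin{gather}
\big||V|-|B|\big|+|V\setminus B_2|\le C\delta,\label{vol}\\
|V\triangle B|+\norm{f-\varphi}_{L^1}\le C\delta|\log\delta|.\label{L1}
\end{gather}
The constants $\delta_0>0$ and $C$ depend only on $d$ and $C_*$.
\end{proposition}

We fix some notation for the proof. By \eqref{H1} and the Faber--Krahn inequality, applied to $f$ and to $(f-t)_+$,
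\begin{equation}\label{near}
M\lambda+|V|=J_0+O(\delta),\qquad|\{0<f\le t\}|\le C(t+\delta).
\end{equation}
As $\delta\to0$, \eqref{FK} shows that a translate of $V$ tends to $B$ in measure. The corresponding translates of $f$ are bounded and equi-Lipschitz. Any limit lies in $H^1_0(B)$ and has Rayleigh quotient at most $\lambda_0$, so it equals $\varphi$. Now translate $f$ so as to minimize $\norm{f-\varphi}$. Then
\begin{equation}\label{orth}
\int_B(f-\varphi)\,n=0\quad\text{for all }n\in\cN:=\operatorname{span}\{\partial_1\varphi,\dots,\partial_d\varphi\}.
\end{equation}
Moreover, $\eta=\norm{f-\varphi}_{L^\infty}$ is as small as we wish, if $\delta_0$ is small. In particular $B_{1-C\eta}\subset V$.

Write $r=|x|$ and $\hat x=x/r$, and identify radial functions with their profiles. Let $\Phi$ be the radial function with $\Phi=\varphi$ on $\overline B$ and $\Phi'=-r^{1-d}$ for $r\ge1$. Then $\Phi\in C^{2,1}_{\rm loc}$, $-\Delta\Phi=\lambda_0\varphi$, $\Phi'(1)=-1$ and $\Phi''(1)=d-1$. Put
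\begin{gather*}
X=\nabla\Phi,\qquad b=1-|X|^2,\qquad G=\nabla f-X1_V,\qquad w=f-\Phi,\\
\sigma=1_V-1_B,\qquad\varrho=\min(|r-1|,1),\qquad\cX=\delta+\norm{f-\varphi}^2 .
\end{gather*}
Finally, fix a smooth radial cutoff $\zeta$ with $\zeta=1$ on $B_2$ and support in $B_3$.

\begin{lemma}\label{excess}
We have
\[
\int|G|^2+\int|\sigma|\varrho+\int_{B^c}f+\int_{V\cap B_3}w^2+|\lambda-\lambda_0|+\big||V|-|B|\big|\le C\cX .
\]
\end{lemma}

\begin{proof}
Since $\int\nabla f\cdot X=\lambda_0\int f\varphi$, expanding the squares gives
\begin{equation}\label{calib}
\int(|\nabla f|^2-\lambda_0f^2)+|V|-|B|=\int_V|\nabla f-X|^2+\int\sigma b-\lambda_0\norm{f-\varphi}^2 .
\end{equation}
The left side is at most $C\delta$. We have $b'(1)=2(d-1)$, $b>0$ outside $\overline B$, and $B\setminus V$ lies close to $\partial B$. Hence $\sigma b\ge c|\sigma|\varrho$. This bounds the first two terms, and in particular $|V\setminus B_2|\le C\cX$.

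The field $d^{-1}\zeta\,(r-r^{1-d})\hat x$ on $B^c$ is $O(\varrho)$, vanishes on $\partial B$, and has divergence $1$ in $B_2\setminus B$. Integrating it against $\nabla f$ bounds $\int_{B^c}f$. The fourth term is then controlled, because $w=f-\varphi$ in $B$ and $|w|\le f+C\varrho$ in $B_3\setminus B$. Finally, \eqref{H3} with $\xi=\zeta x$ and \eqref{H1} give $2M\lambda=d|V|+O(\cX)$. Combine this with \eqref{near}.
\end{proof}

\begin{lemma}\label{linear}
For a Lipschitz function $\psi$ supported in $\overline{B_3}$, let
\[
L(\psi)=\int G\cdot\nabla\psi-\lambda_0\int(f-\varphi)\psi+(d-1)\int\sigma\psi .
\]
Then $|L(\psi)|\le C\cX\norm\psi_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Let $\norm\psi_{W^{1,\infty}}=1$. By Lemma \ref{excess}, we may replace $\lambda$ by $\lambda_0$ in \eqref{H2} and \eqref{H3}, with an error $O(\cX)$. If $\psi$ is supported in $B_{1/2}$, the claim follows from \eqref{H2} and the equation for $\varphi$. By a partition of unity, it remains to treat $\psi$ vanishing on $B_{1/4}$.

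For $\xi\in C_c^\infty$, identity \eqref{calib} holds for the functions $f(x+t\xi(x))$ as well. Differentiate it at $t=0$, after changing variables in the integrals over their positivity sets. With $\lambda_0$ in place of $\lambda$ in $S$, and since $b=0$ on $\partial B$, we obtain
\begin{align*}
\int S:\nabla\xi={}&2\int G\cdot\nabla(\xi\cdot X)+\int(2G\otimes G-|G|^2I):\nabla\xi\\
&-\int\sigma\dv(b\xi)-2\lambda_0\int(f-\varphi)\,\xi\cdot\nabla f .
\end{align*}
By approximation this holds for Lipschitz $\xi$. Take $\xi=\psi X/|X|^2$. Then
\[
\xi\cdot X=\psi,\qquad\dv(b\xi)=-2(d-1)\psi+O(\varrho),\qquad\xi\cdot\nabla f=\psi1_V+\xi\cdot G .
\]
Also $|f-\varphi|\le C|\sigma|\varrho$ outside $V$. By Lemma \ref{excess}, $\int S:\nabla\xi=2L(\psi)+O(\cX)$, and \eqref{H3} finishes the proof.
\end{proof}

We shall test $L$ with solutions of the Robin problem
\begin{equation}\label{robin}
-\Delta\Psi-\lambda_0\Psi=F\ \text{ in }B,\qquad\partial_r\Psi+(d-1)\Psi=g\ \text{ on }\partial B .
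\end{equation}
Its kernel is $\cN$. To see this, expand in spherical harmonics. In degree $0$, the only regular solutions of the homogeneous equation are multiples of $\varphi$, which violates the boundary condition. In degree $1$, the profile $-\varphi'$ is a positive solution of the homogeneous problem. So it is the ground state, and the quadratic form is nonnegative in that degree. The form increases strictly with the degree, so it is positive definite in degrees $\ge2$.

By the Fredholm alternative, if $g=0$ and $F\perp\cN$, then \eqref{robin} has a unique solution $\Psi\perp\cN$. The $W^{2,p}$ and Schauder estimates give
\begin{equation}\label{schauder}
\norm\Psi_{C^1}\le C\norm F_{L^\infty},\qquad\norm\Psi_{C^2}\le C\norm F_{C^{1/2}} .
\end{equation}

\begin{lemma}\label{absorb}
If $\delta_0$ is small, then $\cX\le2\delta$.
\end{lemma}

\begin{proof}
Solve \eqref{robin} with $g=0$ and $F=f-\varphi$, as we may by \eqref{orth}. Since $\norm F_{C^{1/2}}\le C\eta^{1/2}$, we can extend $\Psi$ to a function in $C_c^2(B_2)$ of norm at most $C\eta^{1/2}$. As $G=\nabla(f-\varphi)-\sigma X$,
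\[
L(\Psi)=\int(f-\varphi)(-\Delta\Psi-\lambda_0\Psi)+\int\sigma\big((d-1)\Psi-X\cdot\nabla\Psi\big).
\]
The last bracket vanishes on $\partial B$, so it is $O(\eta^{1/2}\varrho)$. Lemmas \ref{excess} and \ref{linear} give $\int_B(f-\varphi)^2\le C\eta^{1/2}\cX$. Also $\int_{B^c}f^2\le C\eta\cX$. Hence $\cX\le\delta+C\eta^{1/2}\cX$.
\end{proof}

This proves \eqref{vol}. The signed radial displacement of $V$ is
\[
h(\omega)=\int_0^2\sigma(r\omega)\,r^{d-1}\,dr,\qquad\omega\in\partial B .
\]
To estimate it in $L^1$ we need a duality formula that does not involve $\norm\Psi_{C^2}$.

\begin{lemma}\label{dual}
Let $\Psi\in C^2(\overline B)$ solve \eqref{robin} with $F\in\cN$, and let $N=\norm\Psi_{C^1}+\norm F_{C^1}$. Then $|\int_{\partial B}hg|\le CN\delta$.
\end{lemma}

\begin{proof}
Let $\kappa(r)$ be smooth, with $0\le\kappa\le1$, $\kappa=0$ for $r\le1/4$ and $\kappa=1$ for $r\ge1/2$. Define
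\[
\Theta(x)=\big[(1-\kappa(r))\,r+\kappa(r)\,\Phi^{-1}(f(x))\big]\hat x .
\]
For $r\ge1/4$ we have $0\le f\le\Phi(1/8)$. So $\Theta$ is a uniformly Lipschitz map into $\overline B$; it need not be injective. Outside $V$ it equals $\hat x$. Since $\Phi^{-1}$ is $C^2$ on $\Phi([1/8,3])$,
\begin{equation}\label{theta}
|\Theta-x|\le C|w|,\qquad|D\Theta-I|\le C(|G|+|w|)\qquad\text{a.e.\ in }V\cap B_3 .
\end{equation}
We apply Lemma \ref{linear} to $\psi=\zeta\cdot(\Psi\circ\Theta)$. In the estimates below we use Lemmas \ref{excess} and \ref{absorb} without further mention. In particular, the set $V\setminus B_2$ always contributes $O(N\delta)$.

Let $Z=\operatorname{adj}(D\Theta)\,(\nabla\Psi)\circ\Theta$. Piola's identity, which extends to Lipschitz maps by mollification, states that
\[
\dv Z=\det(D\Theta)\,(\Delta\Psi)\circ\Theta .
\]
Almost everywhere outside $V$ we have $\det D\Theta=0$ and $Z=Z_0:=r^{1-d}\partial_r\Psi(\hat x)\,\hat x$. The field $Z_0$ is divergence-free away from the origin, and $\Phi=0$ on $\partial B$. Hence $\int_{B^c}\nabla(\zeta\Phi)\cdot Z_0=0$. Test Piola's identity with $\zeta w$ and use $1_{V^c}=1_{B^c}-\sigma$. This gives
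\[
\int_V\nabla(\zeta w)\cdot Z=-\int_V\zeta w\det(D\Theta)\,(\Delta\Psi)\circ\Theta-\int\sigma\,\nabla(\zeta\Phi)\cdot Z_0 .
\]
We evaluate the three terms. In $V\cap B_2$ we have $\nabla w=G$, and $|Z-\nabla\psi|\le CN(|G|+|w|)$ by \eqref{theta}. So the left side is $\int G\cdot\nabla\psi+O(N\delta)$. Next, $\Delta\Psi=-\lambda_0\Psi-F$ has $C^1$ norm at most $CN$, and $\int_{(V\triangle B)\cap B_2}|w|\le C\delta$. By \eqref{theta}, the first term on the right is $-\int_B(f-\varphi)\Delta\Psi+O(N\delta)$. Finally, $\nabla\Phi\cdot Z_0=-\partial_r\Psi(\hat x)+O(N\varrho)$ on the support of $\sigma$ in $B_2$. Therefore
\[
\int G\cdot\nabla\psi=-\int_B(f-\varphi)\Delta\Psi+\int_{\partial B}h\,\partial_r\Psi+O(N\delta).
\]
In the same way, $\int(f-\varphi)\psi=\int_B(f-\varphi)\Psi+O(N\delta)$. On $V\triangle B$ we have $|\Theta-\hat x|\le Cf$, so $\int\sigma\psi=\int_{\partial B}h\Psi+O(N\delta)$. Altogether,
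\[
L(\psi)=\int_B(f-\varphi)F+\int_{\partial B}hg+O(N\delta).
\]
The first integral vanishes by \eqref{orth}, and $|L(\psi)|\le CN\delta$ by Lemma \ref{linear}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
It remains to prove \eqref{L1}. Let $g$ be a mollification of $\operatorname{sign}h$ by rotations at distance at most $\delta$ from the identity. Thus $g$ is smooth, $|g|\le1$, and $\norm g_{C^2}\le C\delta^{-2}$. For such a rotation $O$, the Lipschitz bound and \eqref{near} give
\[
\norm{h-h\circ O}_{L^1(\partial B)}\le2|\{0<f\le C\delta\}|\le C\delta .
\]
Hence $\int_{\partial B}hg\ge\norm h_{L^1}-C\delta$.

Let $H$ be the harmonic extension of $g$, and put
\[
\Psi_0(x)=\int_0^1H(tx)\,t^{d-2}\,dt .
\]
Then $\Psi_0$ is harmonic, $|\Psi_0|\le1$, and $\partial_r\Psi_0+(d-1)\Psi_0=g$ on $\partial B$. From $|\nabla H(x)|\le C\min\{(1-|x|)^{-1},\delta^{-2}\}$ we get $|\nabla\Psi_0|\le C|\log\delta|$. Choose $F\in\cN$ with $F+\lambda_0\Psi_0\perp\cN$, and let $\Psi_1$ solve \eqref{robin} with data $(F+\lambda_0\Psi_0,0)$. Then $\Psi=\Psi_0+\Psi_1$ solves \eqref{robin} with data $(F,g)$, and $N\le C|\log\delta|$ by \eqref{schauder}. Lemma \ref{dual} gives
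\begin{equation}\label{hL1}
\norm h_{L^1(\partial B)}\le C\delta|\log\delta| .
\end{equation}

We next rule out cancellation along rays. Fix $\omega\in\partial B$. Let $r_1$ be the first zero of $r\mapsto f(r\omega)$ in $(0,2)$, with $r_1=2$ if there is none, and let $I=\{r\in(r_1,2):f(r\omega)>0\}$. Then $\int_I\partial_rf\,dr\ge0$, so for a.e.\ $\omega$,
\[
c|I|\le\int_I(\partial_rf-\Phi')\,dr\le|I|^{1/2}\Big(\int_I|G|^2\,dr\Big)^{1/2}.
\]
On this ray, $\sigma-1_I$ has a fixed sign in $(0,2)$. Consequently
\[
\int_0^2|\sigma|\,r^{d-1}dr\le|h(\omega)|+C\int_I|G|^2\,r^{d-1}dr .
\]
Integrating in $\omega$ and using \eqref{hL1} and \eqref{vol}, we obtain $|V\triangle B|\le C\delta|\log\delta|$.

Finally, solve \eqref{robin} with $g=0$ and with $F$ equal to the projection of $\operatorname{sign}(f-\varphi)$ onto $\cN^\perp$ in $L^2(B)$. Extend $\Psi$ to a Lipschitz function supported in $B_2$, of bounded norm. Integration by parts in $B$ and \eqref{orth} give
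\[
L(\Psi)=\int_B|f-\varphi|+\int_{\partial B}f\,\partial_r\Psi+O(|V\triangle B|).
\]
Since $\int_{\partial B}f\le\int_{B^c}|\nabla f|\le C|V\setminus B|$ and $\int_{B^c}f\le C\delta$, Lemma \ref{linear} completes the proof.
\end{proof}

\section{Penalized and Constrained Problems}

Combining Propositions \ref{stat} and \ref{stab} with $|U\triangle V|+\norm{u-f}_{L^1}\le C\e$, we find the following. For every $D$-optimal function there is a point $x_0$ with
\begin{equation}\label{Dopt}
|U\triangle B_1(x_0)|+\norm{u-\varphi(\cdot-x_0)}_{L^1}\le C\e(D+\ell)\,\ell .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $D=0$ in \eqref{Dopt}.
\end{proof}

For the constrained problem, we adjust the volume of a penalized minimizer at almost no cost.

\begin{lemma}\label{adjust}
We have $M\lambda^*(|B|)+|B|\le\min J+C\e^2\ell^4$.
\end{lemma}

\begin{proof}
Let $u$ be $0$-optimal, and take the point $x_0$ as the origin. By Proposition \ref{stab},
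\begin{equation}\label{gap}
B_{1/2}\subset U,\qquad\big||U|-|B|\big|+|U\setminus B_2|\le C_1\e\ell .
\end{equation}
Choose $k\in\Gamma$ with $C_2\ell\le|k|\le2C_2\ell$, where $C_2$ is a large constant, and put $s=\e|k|$. The sign of $k$ will be chosen below. We use orthonormal coordinates whose first axis is parallel to $k$. Let $\nu=(1_{U_k}-1_U)\,dx$. For a closed set $\Sigma$, let
\[
\Sigma^+=\{x:\dist(x,\Sigma)<s+u(x)\},\qquad\mathfrak c(\Sigma)=\int_{\Sigma^+\cap(U\cup U_k)}\frac{dx}{(s+u)^2}.
\]
The set function $\mathfrak c$ is monotone and subadditive.

\emph{Step 1: cheap sections.} Let $P$ be a box of diameter at most $Cr\le C$, and let $I$ be an interval of length $r$. We claim that, for each $i$, some $\alpha\in I$ satisfies
\[
\mathfrak c(\overline P\cap\{x_i=\alpha\})\le C\ell .
\]
For $t=2^js\le C$, $j\ge0$, consider the points of $U\cup U_k$ with $t\le s+u<2t$. Those that contribute for some $\alpha$ lie in a ball of radius $C\max(r,t)$. By the last part of Lemma \ref{layer}, applied to $u$ and $u_k$, they form a set of measure at most $Ct\max(r,t)^{d-1}$. Each of them contributes for at most a fraction $Ct/\max(r,t)$ of the $\alpha\in I$. So their share in the average of $\mathfrak c$ over $I$ is at most $C\max(r,t)^{d-2}\le C$. There are $O(\ell)$ values of $t$, and the claim follows. We call such sections cheap.

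\emph{Step 2: bisection.} Let $P_0=\prod(a_i,b_i)$ be a box whose faces lie in cheap sections of $(-5,5)^d$, with
\[
a_1\in(0,1/4),\qquad a_i\in(-4,-3)\ \ (i\ge2),\qquad b_i\in(3,4)\ \ (i\ge1).
\]
We have $\nu(P_0)=|U\cap(P_0+\e k)|-|U\cap P_0|$. By \eqref{gap}, this is at most $-cs+C_1\e\ell$ for one sign of $k$, and at least $cs-C_1\e\ell$ for the other. Let $|\tau|\le2C_1\e\ell$. If $C_2$ is large, we can choose the sign of $k$ so that $\tau$ lies between $0$ and $\nu(P_0)$.

Start with $W=\emptyset$ and $P=P_0$. Suppose that $W$ and the box $P$ are disjoint, and that $\tau$ lies between $\nu(W)$ and $\nu(W\cup P)$. Cut $P$ into $P'$ and $P''$ by a cheap section through the middle third of its longest side. One of the pairs $(W,P')$ and $(W\cup P',P'')$ has the same property. After $O(\ell)$ steps the diameter of $P$ is at most $\e$. We obtain a finite union of boxes $W$, whose boundary lies in $O(\ell)$ cheap sections, with
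\[
|\nu(W)-\tau|\le\e^2,\qquad\mathfrak c(\partial W)\le C\ell^2 .
\]

\emph{Step 3: the competitor.} Put
\[
\psi=\min\Big\{1,\frac{\dist(\cdot,W^c)}{s+u}\Big\},\qquad v=(1-\psi)u+\psi u_k .
\]
Outside $(\partial W)^+$ we have $\psi=1_W$. Moreover, $|\nabla\psi|\le C/(s+u)$, and $u\le Cs$ on $U\triangle U_k$. Hence both $\cC(\psi)$ and $|(U\triangle U_k)\cap(\partial W)^+|$ are at most $Cs^2\mathfrak c(\partial W)\le C\e^2\ell^4$. By Lemma \ref{cut}, there is a constant $C_3$, independent of $\tau$, with
\[
J(v)\le\min J+C_3\e^2\ell^4,\qquad\big||\{v>0\}|-|U|-\tau\big|\le C_3\e^2\ell^4 .
\]
Take $\tau=|B|-|U|-C_3\e^2\ell^4$, which is allowed by \eqref{gap} when $\e$ is small. Then
\[
|B|-2C_3\e^2\ell^4\le|\{v>0\}|\le|B| .
\]
So $v$ is admissible for $\lambda^*(|B|)$, and $M\lambda^*(|B|)+|B|\le J(v)+2C_3\e^2\ell^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Omega_\e$ solve \eqref{con}. Then $u=M^{1/2}\phi_\e$ is an optimal function of volume $|B|$, and $U=\Omega_\e$ up to a null set. By Lemma \ref{adjust}, $u$ is $D$-optimal with $D=C\ell^4$. Now \eqref{Dopt} gives \eqref{main}.
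\end{proof}

\section{Sharpness of the Exponent}

\begin{proof}[Proof of Proposition \ref{sharp}]
We return to $\Z^d$-periodic coefficients. Let
\[
T(y)=(y_1+\sin2\pi y_2,\ y_2,\dots,y_d),\qquad A=(DT)^{-1}(DT)^{-\top},
\]
and $T_\e(x)=\e T(x/\e)$. The map $T_\e$ preserves volume and conjugates $\cL_\e$ to $-\Delta$. The components of $T$ are harmonic coordinates for $A$, so $\widehat A=I$. By the equality case of the Faber--Krahn inequality, the solutions of \eqref{con} and \eqref{pen} are, up to null sets, the sets $\Omega_\e=T_\e^{-1}(B_R(a))$. Here $a\in\R^d$ is arbitrary and $R$ is the radius of the homogenized optimizers.

Let $E=B_R(a')$. We may assume $|a-a'|\le R/4$, since otherwise $|\Omega_\e\triangle E|\ge c$. Consider the lines parallel to the first axis at distance at most $R/2$ from $a$. Each of them meets $\Omega_\e$ and $E$ in intervals of length at least $R$, with midpoints $a_1-\e\sin(2\pi x_2/\e)$ and $a_1'$. The symmetric difference of these intervals has length at least the distance between their midpoints. For small $\e$, integration over the lines gives
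\[
|\Omega_\e\triangle E|\ge c\inf_{t\in\R}\int_0^1|\e\sin2\pi y-t|\,dy\ge c\e .\qedhere
\]
\end{proof}

\end{document}
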